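\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=1pt,topsep=5pt,parsep=0pt}
\setlist[enumerate]{label={\rm (\arabic*)}}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Coro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Theo]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator*{\hocolim}{Hocolim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\T}{\mathscr{T}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ht}{\mathcal{H}_{\mathcal{G}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
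\newcommand{\modcat}[1]{{\sf mod}\mbox{-}{#1}}
\newcommand{\Modcat}[1]{{\sf Mod}\mbox{-}{#1}}
\newcommand{\projcat}[1]{{\sf proj}\mbox{-}{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Truncations of compact objects and restrictions of (co)-$t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Liu proved that the $t$-structure generated by a silting subcategory of compact objects restricts to the precompletion exactly when the subcategory is contravariantly finite. They also described the resulting heart and co-$t$-structure. We give a short proof of their theorem in full generality. It rests on one observation: the cone of a right approximation rewrites the truncation of a compact object at level $n+1$ as the truncation of another compact object at level $n$. The proof needs no homotopy colimits, Cauchy sequences or theory of coherent modules. It also shows that the co-$t$-structure exists without any finiteness assumption.
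\end{abstract}

\section{Introduction}

A $t$-structure \cite{BBD} on a large triangulated category is usually easy to construct, since every set of compact objects generates one \cite[Theorem A.1]{AJS}. It is harder to decide whether its truncation functors preserve a given subcategory of finite objects. For the derived category of a ring, this is a question about the coherence of the ring.

Let $\T$ be a compactly generated triangulated category and $\T^c$ its subcategory of compact objects. A silting subcategory $\Gs$ of $\T^c$ generates a $t$-structure $(\T_{\Gs}^{\leq 0},\T_{\Gs}^{\geq 0})$ on $\T$. The theory of metrics and completions \cite{Kr,Ne18,Ne26} then provides two categories of finite objects, the \emph{precompletion} and the \emph{completion} of $\T^c$:
\[
\T_c^-:=\bigcap_{n\in\Z}\big(\T^c*\T_{\Gs}^{\leq n}\big),\qquad
\T_c^b:=\T_c^-\cap\bigcup_{n\in\Z}\T_{\Gs}^{\geq n}.
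\]
Hu and Liu determined when the $t$-structure restricts to them. The purpose of this note is to give a simpler proof of their main theorem.

\begin{Theo}[{\cite[Theorem 1.1]{HL}}]\label{theo-main}
Suppose that $\T$ is a compactly generated triangulated category with small coproducts and that $\Gs\subseteq\T^c$ is a silting subcategory. Consider the conditions:
\begin{enumerate}[label={\rm (\roman*)}]
\item $\Gs$ is contravariantly finite in $\T^c$;
\item $\Gs$ is contravariantly finite in $\T_c^-$;
\item $(\T_{\Gs}^{\leq 0},\T_{\Gs}^{\geq 0})$ restricts to $\T_c^-$;
\item $(\T_{\Gs}^{\leq 0},\T_{\Gs}^{\geq 0})$ restricts to $\T_c^b$;
\item each object of $\T_c^b$ has a right $\add(\Gs)$-approximation.
\end{enumerate}
Then ${\rm (i)}\Leftrightarrow{\rm (ii)}\Leftrightarrow{\rm (iii)}\Rightarrow{\rm (iv)}\Rightarrow{\rm (v)}$, and all five are equivalent when $\T^c\subseteq\T_c^b$. Under {\rm (i)--(iii)} one has in addition:
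\begin{enumerate}
\item The restricted $t$-structure is bounded above on $\T_c^-$ and bounded on $\T_c^b$. Both restrictions have the same heart $\Ht$, and the functors
\begin{align*}
\Ht&\lra\modcat{\Gs}, & X&\longmapsto\Hom(-,X)|_{\Gs},\\
\Ht&\lra\modcat{H^0(\Gs)}, & X&\longmapsto\Hom(-,X)|_{H^0(\Gs)}
\end{align*}
are equivalences.
\item The pair $(\langle\Gs\rangle^{[0,+\infty)},\T_c^-\cap\T_{\Gs}^{\leq 0})$ is a co-$t$-structure on $\T_c^-$ with co-heart $\Gs$. When $\T^c\subseteq\T_c^b$, it restricts to a co-$t$-structure on $\T_c^b$ with the same co-heart.
\end{enumerate}
\end{Theo}

For rings the theorem takes the following form.

\begin{Coro}[{\cite[Corollary 1.2]{HL}}]\label{coro-ring}
A ring $R$ is right coherent if and only if the standard $t$-structure on $\mathcal{D}(\Modcat{R})$ restricts to $\mathcal{K}^{-}(\projcat{R})$, if and only if it restricts to $\mathcal{K}^{-,{\rm b}}(\projcat{R})$.
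\end{Coro}

The substance of the theorem is that contravariant finiteness implies (iii). Hu and Liu build an infinite tower of approximations on an object $X\in\T_c^-$ and identify its homotopy colimit with $\tau^{\geq 1}X$ \cite[Proposition 3.9]{HL}. To keep that colimit inside $\T_c^-$ they prove a completeness lemma, which needs a second tower and the description of $\T_c^-$ by Cauchy sequences \cite[Lemma 3.8, Proposition 3.1]{HL}.

For modules over a connective ring spectrum there is an earlier version of the result, due to Lurie \cite[Propositions 7.2.4.17 and 7.2.4.18]{Lu}. His argument works with finitely presented modules over a coherent ring, and first characterizes the objects of $\T_c^-$ by their homotopy groups. Other restriction criteria can be found in \cite{Bo24,MZ,Ro}.

Our proof does not construct $\tau^{\geq 1}X$, which already exists in $\T$, and it uses no description of $\T_c^-$ other than the formula above. Taking one cone at a time, we find compact objects $C_1,C_0,C_{-1},\dots$ with
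\[
\tau^{\geq 1}X\simeq\tau^{\geq 1}C_1\simeq\tau^{\geq 0}C_0\simeq\tau^{\geq -1}C_{-1}\simeq\cdots.
\]
The truncation triangles of the $C_n$ are then precisely the triangles that the definition of $\T_c^-$ asks for. We also read off statement (2) from the co-$t$-structure on $\T^c$. This replaces the two families of triangles constructed in \cite[Lemma 3.5, Propositions 3.6 and 3.7]{HL}, and shows that (2) holds for every $\Gs$.

Several ingredients are not new. The cone we take is the classical device of killing a homotopy group, and it is also the inductive step in the tower of Hu and Liu. Our contribution is the way it is used in Lemma \ref{lem-lower} and Proposition \ref{prop-restrict}. Replacing an object by a compact one with the same truncation occurs in the proof of \cite[Theorem 4.1]{MZ}. The easy direction, Proposition \ref{prop-approx}, follows \cite[Section 4]{IY} and \cite[Proposition 3.4]{HL}. The heart is computed by the usual argument with projective presentations; compare \cite{BR,HKM}. No result of \cite{HL} is assumed. The Koenig--Yang correspondences of \cite[Theorem 1.3]{HL} are a separate application and are not treated here.

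Section \ref{sect-pre} fixes notation and states the two standard facts on silting subcategories that we quote. Section \ref{sect-proof} proves Theorem \ref{theo-main} and Corollary \ref{coro-ring}.

\section{Preliminaries}\label{sect-pre}

\subsection{General conventions}

Subcategories are full and closed under isomorphisms. For subcategories $\mathscr{A},\mathscr{B}$ of a triangulated category, $\mathscr{A}*\mathscr{B}$ consists of the objects $X$ that lie in a triangle $A\to X\to B\to A[1]$ with $A\in\mathscr{A}$ and $B\in\mathscr{B}$. This operation is associative.

For an additive subcategory $\Gs$, we write $\Modcat{\Gs}$ for the category of additive functors from $\Gs^{\rm op}$ to abelian groups, and $\modcat{\Gs}$ for the subcategory of cokernels of morphisms between representable functors. A \emph{right $\Gs$-approximation} of $X$ is a morphism $P\to X$ with $P\in\Gs$ such that $\Hom(-,P)|_{\Gs}\to\Hom(-,X)|_{\Gs}$ is epic. We call $\Gs$ \emph{contravariantly finite} in $\U$ if each object of $\U$ has such an approximation.

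A \emph{co-$t$-structure} on a triangulated category $\U$ is a pair $(\mathscr{A},\mathscr{B})$ of subcategories, closed under direct summands in $\U$, such that
\[
\mathscr{A}[-1]\subseteq\mathscr{A},\quad \mathscr{B}[1]\subseteq\mathscr{B},\quad \Hom(\mathscr{A},\mathscr{B}[1])=0,\quad \U=\mathscr{A}*\mathscr{B}[1].
\]
Its \emph{co-heart} is $\mathscr{A}\cap\mathscr{B}$. It is \emph{bounded} if every object lies in a shift of $\mathscr{A}$ and in a shift of $\mathscr{B}$.

\subsection{Silting subcategories and their (co)-$t$-structures}

From now on $\T$ and $\Gs$ are as in Theorem \ref{theo-main}. Thus $\Hom(\Gs,\Gs[i])=0$ for $i>0$ and $\thick(\Gs)=\T^c$. As in \cite{AI}, we take $\Gs=\add(\Gs)$. This is necessary for $\Gs$ to be a co-heart, and closing under summands affects no other assertion of the theorem. Put
\[
h^i(X):=\Hom(-,X[i])|_{\Gs}\in\Modcat{\Gs}.
\]
The functors $h^i$ turn triangles into long exact sequences. Let $\W^{\geq n}=\langle\Gs\rangle^{[n,+\infty)}$ be the closure of $\bigcup_{i\geq n}\Gs[-i]$ under extensions and summands. Define $\W^{\leq n}=\langle\Gs\rangle^{(-\infty,n]}$ in the same way, using $i\leq n$.

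We quote two results. Neither involves contravariant finiteness or $\T_c^-$.

\begin{Lem}\label{lem-quoted}
\begin{enumerate}
\item {\rm (\cite[Chapter III, Theorem 2.3, Proposition 2.8]{BR}, \cite[Section 4]{AI})} The subcategory $\Gs$ generates a $t$-structure on $\T$, given by
\[
\T_{\Gs}^{\leq n}=\{X\mid h^i(X)=0\text{ for }i>n\},\qquad
\T_{\Gs}^{\geq n}=\{X\mid h^i(X)=0\text{ for }i<n\}.
\]
\item {\rm (\cite[Theorem 4.3.2]{Bo10}, \cite[Proposition 2.23]{AI})} The pair $(\W^{\geq 0},\W^{\leq 0})$ is a bounded co-$t$-structure on $\T^c$ with co-heart $\Gs$.
\end{enumerate}
\end{Lem}

We drop the subscript $\Gs$ from the $t$-structure, denote its truncation functors by $\tau^{\leq n}$ and $\tau^{\geq n}$, and set $H^0=\tau^{\geq 0}\tau^{\leq 0}$. The morphism $X\to\tau^{\geq n}X$ is invertible under $h^i$ for $i\geq n$. Since truncation triangles are unique, the $t$-structure restricts to a triangulated subcategory if and only if that subcategory is stable under $\tau^{\geq 1}$, or equivalently under $\tau^{\leq 0}$.

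The following formal consequences are well known.

\begin{Lem}\label{lem-formal}
Let $n\in\Z$.
\begin{enumerate}
\item $\Hom(\W^{\geq n+1},\T^{\leq n})=0$ and $\W^{\leq n}=\T^c\cap\T^{\leq n}$.
\item $\T^c*\T^{\leq n}=\W^{\geq n+1}*\T^{\leq n}$.
\item $\T_c^-$ and $\T_c^b$ are triangulated subcategories of $\T$.
\item If $K\to X\to Y\to K[1]$ is a triangle with $K\in\T^{\leq n}$, then $\tau^{\geq n+1}X\simeq\tau^{\geq n+1}Y$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The vanishing and the inclusion $\W^{\leq n}\subseteq\T^c\cap\T^{\leq n}$ hold for the generators $\Gs[-i]$, and they pass to extensions and summands. By Lemma \ref{lem-quoted}(2), a compact object $C$ lies in a triangle $W\to C\to W'\to W[1]$ with $W\in\W^{\geq n+1}$ and $W'\in\W^{\leq n}$. If $C\in\T^{\leq n}$, the first morphism is zero, so $C$ is a summand of $W'$.

(2) We have $\T^c=\W^{\geq n+1}*\W^{\leq n}$ and $\W^{\leq n}*\T^{\leq n}=\T^{\leq n}$.

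(3) By (1), every triangle $D\to Y\to W\to D[1]$ with $D\in\T^{\leq n}$ and $W\in\W^{\geq n+1}$ splits. Hence $\T^{\leq n}*\W^{\geq n+1}\subseteq\W^{\geq n+1}*\T^{\leq n}$, so the subcategory in (2) is closed under extensions. The intersection $\T_c^-$ of these subcategories is also stable under $[\pm1]$, so it is triangulated. So is $\bigcup_n\T^{\geq n}$, and therefore so is $\T_c^b$.

(4) For $Z\in\T^{\geq n+1}$ we have $\Hom(K,Z)=0=\Hom(K[1],Z)$, so $\Hom(Y,Z)\to\Hom(X,Z)$ is bijective. Now use that $\tau^{\geq n+1}$ is left adjoint to the inclusion of $\T^{\geq n+1}$.
\end{proof}

\section{Restrictions of the induced $t$-structure and co-$t$-structure}\label{sect-proof}

We begin with the co-$t$-structure, which needs no hypothesis on $\Gs$.

\begin{Prop}\label{prop-cot}
Let $\U$ be a triangulated subcategory with $\T^c\subseteq\U\subseteq\T_c^-$. Then $(\W^{\geq 0},\U\cap\T^{\leq 0})$ is a co-$t$-structure on $\U$ with co-heart $\Gs$. Moreover, each $X\in\U\cap\T^{\leq 0}$ lies in a triangle
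\[
K\lra P\lra X\lra K[1]\qquad\text{with } P\in\Gs \text{ and } K\in\U\cap\T^{\leq 0}.
\]
\end{Prop}

\begin{proof}
The conditions on shifts and summands are clear. Lemma \ref{lem-formal}(1) gives the orthogonality, and also $\W^{\geq 0}\cap\T^{\leq 0}=\W^{\geq 0}\cap\W^{\leq 0}=\Gs$. By Lemma \ref{lem-formal}(2) with $n=-1$, each $X\in\U$ lies in a triangle $K\to P\to X\to K[1]$ with $P\in\W^{\geq 0}$ and $K\in\T^{\leq 0}$. Since $P,X\in\U$, we have $K\in\U$, which proves the first assertion. If $X\in\T^{\leq 0}$, then $P\in\W^{\geq 0}\cap\T^{\leq 0}=\Gs$.
\end{proof}

This gives the passage from truncations to approximations.

\begin{Prop}\label{prop-approx}
If $X\in\T$ and $\tau^{\leq 0}X\in\T_c^-$, then $X$ has a right $\Gs$-approximation.
\end{Prop}

\begin{proof}
Proposition \ref{prop-cot} gives a morphism $P\to\tau^{\leq 0}X$ with $P\in\Gs$ and cone in $\T^{\leq -1}$. The cone of $\tau^{\leq 0}X\to X$ lies in $\T^{\geq 1}$. As $h^0$ vanishes on both cones, the composite $h^0(P)\to h^0(X)$ is epic.
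\end{proof}

The next lemma is the key to the converse.

\begin{Lem}\label{lem-lower}
Suppose that $\Gs$ is contravariantly finite in $\T^c$. For every $C\in\T^c$ and $n\in\Z$ there is $C'\in\T^c$ such that $\tau^{\geq n+1}C\simeq\tau^{\geq n}C'$.
\end{Lem}

\begin{proof}
Shift a right $\Gs$-approximation $P\to C[n]$ and complete it to a triangle
\[
P[-n]\lra C\lra C'\lra P[-n+1]
\]
in $\T^c$. In the exact sequence
\[
h^n(P[-n])\lra h^n(C)\lra h^n(C')\lra h^{n+1}(P[-n])=0
\]
the first map is epic, so $h^n(C')=0$. Thus $\tau^{\geq n}C'$ lies in $\T^{\geq n+1}$, which means that $\tau^{\geq n}C'\simeq\tau^{\geq n+1}C'$. Since $P[-n]\in\T^{\leq n}$, Lemma \ref{lem-formal}(4) gives $\tau^{\geq n+1}C'\simeq\tau^{\geq n+1}C$.
\end{proof}

\begin{Prop}\label{prop-restrict}
If $\Gs$ is contravariantly finite in $\T^c$, then $\T_c^-$ is stable under $\tau^{\geq 1}$.
\end{Prop}

\begin{proof}
Let $X\in\T_c^-$ and $Z=\tau^{\geq 1}X$. Since $X\in\T^c*\T^{\leq -1}$, there is a triangle $K\to C_1\to X\to K[1]$ with $C_1\in\T^c$ and $K\in\T^{\leq 0}$. By Lemma \ref{lem-formal}(4), $Z\simeq\tau^{\geq 1}C_1$. Repeated use of Lemma \ref{lem-lower} gives, for every $n\leq 1$, a compact object $C_n$ with $Z\simeq\tau^{\geq n}C_n$. The rotated truncation triangle
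\[
C_n\lra Z\lra(\tau^{\leq n-1}C_n)[1]\lra C_n[1]
\]
shows that $Z\in\T^c*\T^{\leq n-2}$. This holds for all $n\leq 1$, so $Z\in\T_c^-$.
\end{proof}

It remains to identify the heart $\Ht=\T_c^-\cap\T^{\leq 0}\cap\T^{\geq 0}$.

\begin{Prop}\label{prop-heart}
If the $t$-structure restricts to $\T_c^-$, then the two functors in Theorem {\rm\ref{theo-main}(1)} are well defined and are equivalences.
\end{Prop}

\begin{proof}
Let $X,Y\in\Ht$. Applying Proposition \ref{prop-cot} twice gives triangles
\[
K_0\lra P_0\lra X\lra K_0[1],\qquad K_1\lra P_1\lra K_0\lra K_1[1]
\]
with $P_j\in\Gs$ and $K_j\in\T^{\leq 0}$. Both $h^0$ and $\Hom(-,Y)$ vanish on $K_0[1]$ and $K_1[1]$. Hence the morphisms $P_1\to P_0\to X$ induce exact sequences
\begin{gather*}
h^0(P_1)\lra h^0(P_0)\lra h^0(X)\lra 0,\\
0\lra\Hom(X,Y)\lra\Hom(P_0,Y)\lra\Hom(P_1,Y).
\end{gather*}
The first shows that $h^0(X)\in\modcat{\Gs}$. Apply $\Hom(-,h^0(Y))$ to it and compare with the second. The maps $\Hom(P_j,Y)\to\Hom(h^0(P_j),h^0(Y))$ are bijective by Yoneda's lemma, hence so is $\Hom(X,Y)\to\Hom(h^0(X),h^0(Y))$. Thus $h^0:\Ht\to\modcat{\Gs}$ is fully faithful.

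Any $F\in\modcat{\Gs}$ is the cokernel of $h^0(f)$ for a morphism $f$ in $\Gs$. The cone $C$ of $f$ lies in $\T^c\cap\T^{\leq 0}$, and $h^0(C)\simeq F$ because $h^1$ vanishes on $\Gs$. By hypothesis $\tau^{\geq 0}C\in\Ht$, and $h^0(\tau^{\geq 0}C)\simeq F$. So the first functor is an equivalence.

For $P\in\Gs$ we have $H^0(P)=\tau^{\geq 0}P\in\Ht$, and adjunction gives
\[
\Hom(H^0(P),Y)\simeq\Hom(P,Y),\tag{$*$}
\]
naturally in $P\in\Gs$ and $Y\in\Ht$. For $Y=H^0(P')$ with $P'\in\Gs$, the right side is identified with $\Hom(P,P')$ by the isomorphism $h^0(P')\to h^0(\tau^{\geq 0}P')$. Hence $H^0:\Gs\to H^0(\Gs)$ is an equivalence. By $(*)$, restriction of modules along it carries the second functor to the first, so the second functor is an equivalence onto $\modcat{H^0(\Gs)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
Proposition \ref{prop-restrict} gives ${\rm (i)}\Rightarrow{\rm (iii)}$. Proposition \ref{prop-approx} gives ${\rm (iii)}\Rightarrow{\rm (ii)}$ and ${\rm (iv)}\Rightarrow{\rm (v)}$. The inclusion $\T^c\subseteq\T_c^-$ gives ${\rm (ii)}\Rightarrow{\rm (i)}$, and in the same way ${\rm (v)}\Rightarrow{\rm (i)}$ when $\T^c\subseteq\T_c^b$. Under (iii), the functor $\tau^{\geq 1}$ sends $\T_c^b$ into $\T_c^-\cap\T^{\geq 1}\subseteq\T_c^b$, which gives (iv).

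By Lemma \ref{lem-quoted}(2), every compact object lies in some $\W^{\leq n}\subseteq\T^{\leq n}$. Hence $\T_c^-\subseteq\T^c*\T^{\leq 0}\subseteq\bigcup_n\T^{\leq n}$. So the restricted $t$-structure is bounded above on $\T_c^-$ and bounded on $\T_c^b$. The hearts agree because $\T_c^-\cap\T^{\geq 0}\subseteq\T_c^b$, and Proposition \ref{prop-heart} completes the proof of (1). Statement (2) is Proposition \ref{prop-cot} for $\U=\T_c^-$ and, when $\T^c\subseteq\T_c^b$, for $\U=\T_c^b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-ring}]
We deduce this as in \cite{HL}. For $\T=\mathcal{D}(\Modcat{R})$ and $\Gs=\add(R)$, the $t$-structure is the standard one, $\T_c^-=\mathcal{K}^-(\projcat{R})$ and $\T_c^b=\mathcal{K}^{-,{\rm b}}(\projcat{R})$; see \cite{Kr,Ne26}. In particular $\T^c\subseteq\T_c^b$, so (i)--(v) are equivalent. Condition (i) says that perfect complexes have finitely generated cohomology. This holds if $R$ is right coherent. Conversely, applied to two-term complexes, it says that every map $R^m\to R$ has finitely generated kernel, so $R$ is right coherent.
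\end{proof}

\begin{Rem}
We have used only the formulas for $\T_c^-$ and $\T_c^b$ in the introduction. That these agree with the metric constructions is known \cite[Proposition 3.1]{HL}; see \cite{Ne18} for a single generator. We include a verification for readers who start from the metric $\M_n=\W^{\leq -n}$.

A sequence $E_1\to E_2\to\cdots$ in $\T^c$ is Cauchy if, for each $n$, almost all its morphisms have cone in $\M_n$. The metric precompletion, realized in $\T$, consists of the homotopy colimits of such sequences. The metric completion consists of those homotopy colimits $X$ with $\Hom(\M_n,X)=0$ for some $n$. This last condition says that $X\in\T^{\geq 1-n}$, so only the precompletion needs to be considered. By compactness, $h^i(\hocolim E_j)\simeq\colim h^i(E_j)$.

If the sequence is Cauchy and $n$ is given, then for large $j$ the morphism $E_j\to\hocolim E_k$ is invertible under $h^i$ for all $i>n$. Its cone therefore lies in $\T^{\leq n}$, and $\hocolim E_k\in\T_c^-$.

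Conversely, let $X\in\T_c^-$. By Lemma \ref{lem-formal}(2), choose morphisms $E_j\to X$ with $E_j\in\W^{\geq 1-j}$ and cone in $\T^{\leq -j}$. By Lemma \ref{lem-formal}(1), each factors through the next. Both $E_j\to X$ and $E_{j+1}\to X$ are invertible under $h^i$ for $i>1-j$, so the cone of $E_j\to E_{j+1}$ lies in $\T^c\cap\T^{\leq 1-j}=\M_{j-1}$. Thus the sequence is Cauchy. An induced morphism $\hocolim E_j\to X$ is invertible under every $h^i$, so its cone lies in $\T^{\leq 0}\cap\T^{\geq 1}=0$.
\end{Rem}

\end{document}
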